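\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\de}{\mathfrak d}
\newcommand{\La}{\Lambda}
\newcommand{\hd}{\mathbin{\nabla}}

\begin{document}
\title[Subcategories with finitely many primes]{Monoidal subcategories with finitely many primes\\ and cluster algebras of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brito and Chari proved that the Hernandez--Leclerc category of a height function of type $A$ is a monoidal categorification of a cluster algebra of type $A$. We characterize all subcategories, for every untwisted quantum affine algebra, for which a theorem of this kind holds. If a monoidal Serre subcategory is closed under tensor factors and has finitely many prime objects, then its Grothendieck ring is a cluster algebra of type $ADE$ and its simple objects are exactly the cluster monomials. A finitely generated subcategory with the same closure properties either is of this form or has infinitely many imaginary primes. For the category lying between two height functions, the alternative is decided by an explicit quadratic form.
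\end{abstract}
\maketitle

\section*{Introduction}

Let $\F$ be the category of finite--dimensional representations of an untwisted quantum affine algebra. A simple object of $\F$ is a tensor product of prime objects. It is called real if its tensor square is simple, and imaginary otherwise. For $\mathfrak{sl}_2$ the primes are known and all simple objects are real \cite{CP}. In higher rank there are imaginary modules \cite{L} and no list of primes is available. One therefore looks for monoidal subcategories in which the tensor product can be understood completely.

Hernandez and Leclerc \cite{HL1,HL2} attached such a subcategory $\F_\xi$ to a height function $\xi$. For certain $\xi$ they showed that its Grothendieck ring is a cluster algebra of finite type, with the primes as cluster variables and the simple objects as cluster monomials. Nakajima \cite{N} treated the bipartite functions in all simply--laced types. Brito and Chari \cite{BC} proved the statement for every height function of type $A$, by listing the primes and decomposing their tensor products. Duan and Schiffler \cite{DS} dealt with types $D$ and $E$ and with some larger categories of finite cluster type.

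Beyond finite type, cluster monomials are known to be real simple modules for large families of subcategories, by work of Qin \cite{Q} and of Kashiwara, Kim, Oh and Park \cite{KKOP1,KKOP2,KKOP3}. The closest work to ours is that of Sakamoto \cite{S}. Under hypotheses which include the existence of a Laurent family, he showed that maximal commuting families of real primes are seeds. In acyclic type he proved that every real simple module is a cluster monomial. In all these results the subcategory has prescribed generators, or is assumed to contain a suitable family of modules.

In this paper we show that no such information is needed for the theorem of \cite{BC}. Let $\C$ be any monoidal Serre subcategory of $\F$ which contains the tensor factors of its simple objects. We prove that \emph{if $\C$ has finitely many primes, then its Grothendieck ring is a cluster algebra of type $ADE$ whose cluster monomials are the simple objects of $\C$} (Theorem \ref{main}). The category need not contain any fundamental module, its primes are not assumed to be real, and the underlying Lie algebra need not be simply--laced. The hypotheses are also necessary. For finitely generated $\C$ the same conclusion follows if all simple objects are real, or if there are only finitely many imaginary primes. As a concrete case we consider the category between two arbitrary height functions. It has finitely many primes exactly when a certain quadratic form is positive definite (Theorem \ref{strips}); for $\F_\xi$ this is the form of the Dynkin diagram.

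The quiver has to be produced from the category. The main point is that its exchange polynomials are binomials which fit together into a skew--symmetric matrix. This is not formal, since longer exchange polynomials occur at roots of unity \cite{ALL}. We prove it by testing the relation against modules outside $\C$, obtained from the seed of \cite{KKOP2} by a monoidal version of Bongartz completion. We do not settle the conjecture of \cite{HL1} that real simple modules are cluster monomials in the Hernandez--Leclerc categories with infinitely many primes.

\medskip
Section \ref{results} contains the statements, and the proof of Theorem \ref{main} assuming Propositions \ref{factor}, \ref{seeds} and \ref{noK}. The first of these is proved in Section \ref{realmods} and the other two in Section \ref{exchange}. Theorem \ref{strips} is proved in Section \ref{pfstrips}.

\section{The main results}\label{results}

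We write $\bz_+$ for the non--negative integers and $\bz^{(J)}$ for the finitely supported integer vectors indexed by a set $J$.

\subsection{The category $\F$}
Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin nodes $1,\dots,n$. Let $\F$ be the category of finite--dimensional type one modules for its quantum loop algebra, over an algebraic closure $\Bbbk$ of $\bc(q)$. Let $\mathcal P$ be the free abelian group, and $\mathcal P^+$ the free abelian monoid, on symbols $\bo_{i,a}$ with $1\le i\le n$ and $a\in\Bbbk^\times$. Simple modules $L$ are classified by their highest $\ell$--weights $\bo(L)\in\mathcal P^+$, and $L\otimes L'$ has a composition factor of highest $\ell$--weight $\bo(L)\bo(L')$. The Grothendieck ring $\K=\K_0(\F)$ is a polynomial ring \cite{FR}, so $\K_\bc=\bc\otimes\K$ is factorial. We use the same letter for a simple module and its class.

Two simple modules \emph{commute} if their tensor product is simple. A tensor product of simple modules is simple if and only if the factors commute in pairs \cite{H}. A simple module is \emph{real} if it commutes with itself. It is \emph{prime} if it is non--trivial and is not a tensor product of two non--trivial modules. Tensor factors of a real module are real and commute with it.

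By a \emph{family} we mean a finite set of non--isomorphic real primes which commute in pairs. Every monomial in a family is a real simple module.

\subsection{The invariants $\La$ and $\de$}
We use the following results of \cite{KKKO} and \cite[Sections 3, 4]{KKOP1}. Here $X,Y$ are real and $L,M,N$ are simple.

\begin{itemize}
\item[(R1)] The modules $X\otimes L$ and $L\otimes X$ have simple heads $X\hd L$ and $L\hd X$. The head of either one is the socle of the other, and has multiplicity one. The maps $L\mapsto X\hd L$ and $L\mapsto L\hd X$ are injective.
\item[(R2)] The $R$--matrix defines integers $\La(M,N)$ such that $\de(M,N)=\frac12(\La(M,N)+\La(N,M))$ lies in $\bz_+$. One has $\de(X,L)=0$ if and only if $X$ and $L$ commute. If $S$ is a composition factor of $M\otimes N$, then
$$\La(L,S)\le\La(L,M)+\La(L,N),\qquad \La(S,L)\le\La(M,L)+\La(N,L),$$
with equality when $M\otimes N$ is simple.
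\item[(R3)] Let $S$ be a composition factor of $X\otimes L$. Then $\La(X,S)\le\La(X,L)$, with equality exactly for $S=X\hd L$. Also $\La(S,X)\le\La(L,X)$, with equality exactly for $S=L\hd X$.
\item[(R4)] If $X$ and $Y$ commute, then
$$\La(Y,X\hd L)=\La(Y,X)+\La(Y,L),\qquad \La(L\hd X,Y)=\La(L,Y)+\La(X,Y).$$
\end{itemize}

By (R1), $X$ and $L$ commute if and only if $X\hd L=L\hd X$. Also $X\hd(Y\hd L)=(XY)\hd L$ when $X$ and $Y$ commute. The next two statements follow from (R3) and (R2) respectively.

\begin{itemize}
\item[(R5)] If $\de(X,L)>0$, every composition factor $S$ of $X\otimes L$ has $\de(X,S)<\de(X,L)$. Hence for $r\ge\de(X,L)$ all composition factors of $X^r\otimes L$ commute with $X$.
\item[(R6)] If $X$ commutes with $M$ and $N$, then it commutes with every composition factor $S$ of $M\otimes N$, and $\La(X,S)=\La(X,M)+\La(X,N)$.
\end{itemize}

\subsection{Main Theorem}
A \emph{monoidal subcategory} will mean a full subcategory $\C\subset\F$ which contains the trivial module and is closed under subquotients, extensions and tensor products. We call it \emph{saturated} if it contains all tensor factors of its simple objects. We call it \emph{bounded} if only finitely many $\bo_{i,a}$ occur in the highest $\ell$--weights of its simple objects. A saturated subcategory with finitely many primes is clearly bounded. A prime of $\C$ is \emph{central} if it commutes with every simple object of $\C$.

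Let $\C^0$ be the Hernandez--Leclerc category. Every simple module is a tensor product of simple modules from distinct spectral shifts of $\C^0$, and simple modules from distinct shifts commute (\cite[\S3.7]{HL1}, \cite[Proposition 2.8]{FHOO}). Moreover $\C^0$ is the increasing union of the bounded saturated categories $\C^{[a,b]}$ of \cite{KKOP2}. Hence the saturated subcategory generated by finitely many modules is bounded.

Let $Q$ be a quiver without loops or $2$--cycles, some of whose vertices are frozen, and let $\bx=(x_i)$ be algebraically independent elements indexed by its vertices. The cluster algebra $\mathcal A(\bx,Q)$ is the ring generated by all cluster variables. Frozen variables are counted as cluster variables and are not inverted. We write $(b_{ik})$ for the exchange matrix and put $\hat y_k=\prod_ix_i^{b_{ik}}$ for $k$ mutable.

\begin{thm}\label{main}
Let $\C$ be a bounded saturated monoidal subcategory of $\F$. The following are equivalent.
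\begin{itemize}
\item[(a)] $\C$ has finitely many primes.
\item[(b)] $\C$ has finitely many imaginary primes.
\item[(c)] Every simple object of $\C$ is real.
\item[(d)] $\K_0(\C)=\mathcal A(\bx,Q)$, where the mutable part of $Q$ is a disjoint union, possibly empty, of Dynkin quivers of types $A$, $D$, $E$. The cluster variables are the primes of $\C$ and the cluster monomials are the simple objects of $\C$.
\end{itemize}
In this case the clusters are the maximal families in $\C$ and the frozen variables are the central primes. Any two primes $x,z$ of $\C$ satisfy $\de(x,z)\le6$, and $\de(x,z)=1$ if they are exchanged by a mutation.
\end{thm}

\begin{cor}
Let $\C$ be any saturated monoidal subcategory. Either $\C$ is a directed union of subcategories satisfying {\rm(d)}, or it has infinitely many imaginary primes. The second case occurs whenever $\C$ contains one imaginary simple module, or two primes with $\de\ge7$.
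\end{cor}

\begin{proof}
Apply the theorem to the saturated subcategories generated by finitely many objects of $\C$.
\end{proof}

\begin{rem}
A monoidal subcategory satisfying (d) is saturated and bounded, because real modules factor uniquely into primes (Proposition \ref{factor}). So (d) holds for a monoidal subcategory if and only if it is saturated and has finitely many primes.
\end{rem}

\subsection{Pairs of height functions}
In this subsection $\mathfrak g$ is simply--laced, and $i\sim j$ means that $i$ and $j$ are adjacent nodes. A height function is an integer valued function on the nodes with $|\xi(i)-\xi(j)|=1$ for $i\sim j$. Let $\xi\le\eta$ be height functions with $\xi\equiv\eta \pmod 2$. Let $\F_{\xi,\eta}$ consist of the modules whose composition factors have highest $\ell$--weights in the monoid generated by
$$\bo_{i,q^p},\qquad p=\xi(i),\ \xi(i)+2,\ \dots,\ \eta(i).$$
The category $\F_\xi$ of \cite{HL2,BC} is $\F_{\xi-1,\xi+1}$. Put $R=\{(i,p):p=\xi(i)+2,\xi(i)+4,\dots,\eta(i)\}$. Define a quadratic form on $\bz^R$ by
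$$\mathsf q(v)=\sum_{(i,p)\in R}v_{i,p}\Big(v_{i,p}+v_{i,p+2}-\sum_{j\sim i}v_{j,p+1}\Big),$$
where coordinates outside $R$ are zero.

\begin{thm}\label{strips}
The category $\F_{\xi,\eta}$ satisfies the conditions of Theorem \ref{main} if and only if $\mathsf q$ is positive definite. Its cluster type is then the root system $\Phi=\{v\in\bz^R:\mathsf q(v)=1\}$, and it has $\frac12|\Phi|+|R|+n$ primes. Otherwise it has infinitely many imaginary primes.
\end{thm}

For $\F_\xi$ the system $\Phi$ is the root system of $\mathfrak g$. This recovers the categorification of \cite{BC}, though not the explicit list of highest $\ell$--weights given there.

One extra generator can change the type. Take $\mathfrak g=\mathfrak{sl}_{n+1}$ with $n\ge3$, and $\eta-\xi=(2,4,2,\dots,2)$. The matrix of $2\mathsf q$ is the Gram matrix of
$$-e_1-e_2;\quad e_0+e_1,\ e_0+e_2;\quad e_3-e_0;\quad e_4-e_3;\quad\dots;\quad e_n-e_{n-1},$$
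where the $e_i$ are orthonormal. So the type is $D_{n+1}$, and there are $(n+1)^2+n$ primes.

\subsection{}
Theorem \ref{main} rests on three propositions. The first concerns real modules in all of $\F$. Part (ii) is due to Sakamoto \cite{S}; we give a proof because its construction is needed again in Section \ref{exchange}. For a family $\bx$, let $G(\bx)\subset\mathcal P$ be the subgroup generated by the $\bo(x)$, $x\in\bx$.

\begin{prop}\label{factor}\hfill
\begin{itemize}
\item[(i)] If $X$ is real, $f\in\K_\bc$ and $Xf$ is the class of a simple module, then so is $f$.
\item[(ii)] A real prime is an irreducible element of $\K_\bc$.
\item[(iii)] A family $\bx$ is algebraically independent, and the $\bo(x)$, $x\in\bx$, form a basis of $G(\bx)$. If $\bo\in\mathcal P^+$ and $\bo^r\in G(\bx)$ for some $r\ge1$, then $\bo\in G(\bx)$.
\end{itemize}
\end{prop}

The second proposition constructs the cluster algebra, and the third shows that it has finite type. In both, $\C$ is bounded and saturated and all its simple objects are real.

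\begin{prop}\label{seeds}
Let $\bx$ be a maximal family in $\C$. There is a quiver $Q$ on $\bx$, whose frozen vertices are the central primes, such that every seed of $\mathcal A(\bx,Q)$ has the following properties.
\begin{itemize}
\item[(i)] Its cluster is a maximal family in $\C$. Every simple object of $\C$ is a Laurent polynomial in this cluster, with coefficients in $\bz_+$.
\item[(ii)] For mutable $k$ one has $\de(x_k,x_k')=1$ and $\sum_ib_{ik}\La(x_j,x_i)=\pm2\delta_{jk}$ for all $j$.
\end{itemize}
\end{prop}

\begin{prop}\label{noK}
In every seed of $\mathcal A(\bx,Q)$ one has $|b_{jk}|\le1$ for all mutable $j,k$.
\end{prop}

We assume these propositions for the remainder of the section. The following observation is used throughout the paper. If the class of a module is a polynomial in a family, then its composition factors are the monomials of that polynomial, since the simple modules form a basis of $\K$.

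\subsection{Imaginary primes}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. We prove (b)$\Rightarrow$(c). For a simple module $L$, let $L_r$ be the simple module of highest $\ell$--weight $\bo(L)^r$. It is a composition factor of $L^{\otimes r}$.

We first show that $L$ is real if some $L_r$ is real. Write $L_r=\mathbf z^a$ for a family $\mathbf z$. Proposition \ref{factor}(iii) gives $\bo(L)=\prod\bo(z_i)^{c_i}$ with $rc=a$. Hence $c\ge0$ and $L=\mathbf z^c$.

Suppose now that (b) holds and that $\C$ has an imaginary simple object. Families in $\C$ have bounded size, by Proposition \ref{factor}(iii) and the boundedness of $\C$. Choose a family $\bx$ in $\C$, possibly empty, which is maximal among those that commute with some imaginary simple object of $\C$. Let $L$ be such an object for $\bx$.

Let $S\in\C$ be any imaginary simple module commuting with $\bx$, and write it as a product of primes. These primes lie in $\C$. A real one commutes with $\bx$ and with $S$, so it belongs to $\bx$ by maximality. An imaginary one cannot occur twice. By (b), the possible $\bo(S)$ therefore lie in finitely many cosets of $G(\bx)$.

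Each $L_r$ is imaginary, lies in $\C$, and commutes with $\bx$ by (R6). Hence two powers of $\bo(L)$ lie in the same coset, and $\bo(L)\in G(\bx)$ by Proposition \ref{factor}(iii). So there are monomials $\bx^a,\bx^b$ such that the simple modules $L\otimes\bx^a$ and $\bx^b$ have the same highest $\ell$--weight. Thus $L$ is a tensor factor of a real module, a contradiction.

\subsection{Simple objects are cluster monomials}

\begin{lem}\label{exhaust}
Let $\C$ be a monoidal subcategory. Suppose that $\K_0(\C)$ contains a cluster algebra with finitely many seeds, whose clusters are families and whose frozen variables are central. Suppose also that every simple object of $\C$ is a Laurent polynomial in every cluster. Then every simple object of $\C$ is a cluster monomial.
\end{lem}

\begin{proof}
Let $L\in\C$ be simple and let $\bx$ be a cluster. For a suitable monomial $\bx^a$, all composition factors of $\bx^a\otimes L$ are monomials in $\bx$. Hence $\bo(L)=\prod\bo(x_i)^{c_i}$ for unique integers $c_i$. Put $h(S)=\sum_z\de(S,z)$, where $z$ runs over the finitely many cluster variables. Choose $\bx$ so that $\sum c_ih(x_i)$ is as large as possible.

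Suppose that $c_k<0$ for a mutable $k$. One of the two monomials in the exchange relation for $x_kx_k'$, say $M$, has $\bo(M)=\bo(x_k)\bo(x_k')$. Mutation at $k$ therefore changes our sum by
$$c_k\big(h(M)-h(x_k)-h(x_k')\big).$$
By (R2), $\de(M,z)\le\de(x_k,z)+\de(x_k',z)$ for all $z$, and the inequality is strict for $z=x_k$. So the change is positive, contrary to the choice of $\bx$.

Hence only frozen exponents can be negative. For some frozen monomial $F$, the simple module $F\otimes L$ then has the highest $\ell$--weight of a monomial in $\bx$, and so equals that monomial. By Proposition \ref{factor}(ii), $L$ is itself a monomial in $\bx$.
\end{proof}

Assume (c). By Proposition \ref{noK} and the classification of Fomin and Zelevinsky \cite[Theorem 1.8]{FZ2}, the algebra of Proposition \ref{seeds} has finitely many seeds, and one of them has Dynkin mutable part. The exchange matrix is skew--symmetric, so the components have type $A$, $D$ or $E$. Lemma \ref{exhaust} shows that the simple objects of $\C$ are the cluster monomials, and (d) follows. The product of a maximal family is a cluster monomial, so by unique factorization every maximal family is a cluster.

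\subsection{The values of $\de$}
It remains to bound $\de(x,z)$ for non--commuting primes. By \cite[Corollary 6.3 and Section 11]{FZ4}, $x$ is a member $x_k$ of a cluster $\bx$ whose mutable quiver is a bipartite Dynkin quiver, and $z=\bx^gF(\hat y)$ with $\bx^g$ a Laurent monomial. Here $F$ has constant term $1$, and its degree in the $k$-th variable is the $k$-th coefficient $a_k$ of a positive root.

Choose a monomial $Y$ in $\bx$ such that $Yz$ is a polynomial in $\bx$, and let $N$ run over its monomials. By (R2) and (R4),
$$\max_N\La(x_k,N)=\La(x_k,Y)+\La(x_k,z),\qquad \min_N\La(x_k,N)=\La(x_k,Y)-\La(z,x_k).$$
By Proposition \ref{seeds}(ii) the difference of these numbers is $2a_k$. Thus $\de(x,z)=a_k\le6$, and Theorem \ref{main} is proved. \qed

\section{Real modules and the proof of Proposition \ref{factor}}\label{realmods}

\subsection{}
Fix a real module $X$. For $0\ne f\in\K_\bc$ put
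$$\lambda^+(f)=\max\La(X,L),\qquad\lambda^-(f)=\max\La(L,X),$$
where $L$ runs over the simple modules which occur in $f$.

\begin{lem}\label{lead}
One has $\lambda^\pm(Xf)=\lambda^\pm(f)$. If $L$ occurs in $f$ and $\La(X,L)=\lambda^+(f)$, then $X\hd L$ occurs in $Xf$.
\end{lem}

\begin{proof}
By (R3), every term $S$ in the expansion of $Xf$ has $\La(X,S)\le\lambda^+(f)$. Equality holds only for the heads $X\hd L$ with $L$ as in the statement. These are distinct by (R1), so they do not cancel. The argument for $\lambda^-$ is symmetric.
\end{proof}

We deduce Proposition \ref{factor}(i). Let $Xf=S$ be simple and choose $L$ as in the lemma. Then $S=X\hd L$ and $\La(S,X)=\lambda^-(f)\ge\La(L,X)$. By (R3) we get $S=L\hd X$. Hence $X$ and $L$ commute, $S=XL$ and $f=L$.

\subsection{}
We need a seed for all of $\F$.

\begin{thm}[{\cite[Main Theorem 3]{KKOP2}}]\label{ambient}
There are pairwise commuting real modules $V_j$, $j\in J$, whose classes are algebraically independent and satisfy $\K\subset\bz[V_j^{\pm1}:j\in J]$. For every $k\in J$ there is a vector $(\beta_{jk})_j\in\bz^{(J)}$ such that
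\begin{equation}\label{compat}
\sum_j\La(V_i,V_j)\beta_{jk}=-2\delta_{ik},\qquad i\in J.
\end{equation}
\end{thm}

The cited theorem gives such a seed, with no frozen vertices, for $\C^0$. For $\F$ one takes the union of its spectral shifts. When $i$ and $k$ belong to different shifts, \eqref{compat} follows by applying (R6) to the exchange relation at $k$.

If $L$ is simple and $LV^a$ is a polynomial in the $V_j$, then the composition factors of $L\otimes V^a$ are monomials $V^b$. In particular, the Laurent expansion of $L$ has non--negative coefficients.

\subsection{}\label{proj}
We now modify this seed so that it commutes with $X$. Let $\M$ be the set of those modules $X^r\hd V^a$, with $r\in\bz_+$ and $a\in\bz_+^{(J)}$, which commute with $X$. By (R5), for each $a$ this holds for all large $r$. The next lemma uses a standard comparison of head and socle; see \cite[Section 2]{KKOP2}.

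\begin{lem}\label{mult}
If $W=X^r\hd V^a$ and $W'=X^s\hd V^b$ lie in $\M$, then $W\otimes W'\cong X^{r+s}\hd V^{a+b}$.
\end{lem}

\begin{proof}
By (R1) there are maps
\begin{gather*}
X^{s}\otimes X^r\otimes V^a\otimes V^b\twoheadrightarrow X^s\otimes W\otimes V^b\cong W\otimes X^s\otimes V^b\twoheadrightarrow W\otimes W',\\
W\otimes W'\hookrightarrow V^a\otimes X^r\otimes W'\cong V^a\otimes W'\otimes X^r\hookrightarrow V^a\otimes V^b\otimes X^s\otimes X^r.
\end{gather*}
So $X^{r+s}\hd V^{a+b}$ is both the head and the socle of $W\otimes W'$. It has multiplicity one, and hence $W\otimes W'$ is simple.
\end{proof}

Thus the members of $\M$ are real and commute with one another. Choose $W_j=X^{r_j}\hd V_j\in\M$, and put $w_j=W_j/X^{r_j}$ in the fraction field of $\K$. By the lemma, a member $X^r\hd V^a$ of $\M$ has class $X^rw^a$.

Any finite set of Laurent monomials in the $w_j$ is carried into $\M$ on multiplying by a single $X^rw^a\in\M$, with first $a$ and then $r$ large. The resulting modules are distinct by (R1). Hence the $w_j$ are algebraically independent.

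The exponent $u$ below is the degree introduced by Kashiwara and Kim \cite{KK}.

\begin{prop}\label{coords}
One has $\K\subset\bz[w_j^{\pm1}:j\in J]$. If $N$ is a tensor factor of a power of $X$, then $N=w^u$ for some $u\in\bz^{(J)}$, and
\begin{equation}\label{ucoord}
-2u_k=\sum_j\La(N,V_j)\beta_{jk},\qquad k\in J.
\end{equation}
\end{prop}

\begin{proof}
Let $L$ be simple. Choose a finite set $J_0\subset J$ such that $X$ and $L$ lie in $T=\bz[V_j^{\pm1}:j\in J_0]$. By positivity of Laurent expansions, if two simple modules lie in $T$, then so do all composition factors of their tensor product. Hence the real module $Y=X\prod_{j\in J_0}W_j$ lies in $T$.

Let $S\in T$ be a simple module commuting with $Y$. For large $a$ supported in $J_0$ we have $S\hd V^a=V^{a+u}$ for some $u$. Write $W=\prod W_j^{a_j}=X^r\hd V^a$. The module
$$S\otimes X^r\otimes V^a\cong X^r\otimes S\otimes V^a$$
has a simple head, since $S\otimes X^r$ is simple and $V^a$ is real. Both $S\otimes W$ and $X^r\hd V^{a+u}$ are simple quotients of it, so they are isomorphic. This module commutes with $X$, so its class is $X^rw^{a+u}$. Therefore $S=w^u$.

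This applies to $S=Y$. By (R5) it also applies to all composition factors of $Y^s\otimes L$ for large $s$. Hence $L\in\bz[w_j^{\pm1}]$.

Now take $L=N$. Since $N$ commutes with every member of $\M$, we get $N=w^u$, where $N\hd V^a=V^{a+u}$. By (R4), $\La(N,V_j)=\sum_iu_i\La(V_i,V_j)$. Equation \eqref{ucoord} follows from \eqref{compat}.
\end{proof}

\subsection{Proof of Proposition \ref{factor}(ii) and (iii)}
Let $X$ be a real prime and let $X=ff'$ in $\K_\bc$. By Proposition \ref{coords}, $X$ is a Laurent monomial in the $w_j$. After rescaling, so are $f$ and $f'$. Each of them is a ratio of two members of $\M$, and hence is the class of a simple module by part (i). Since $X$ is prime, one of them is $1$. This proves (ii).

It follows that distinct monomials in a family $\bx$ are distinct simple modules. They are therefore linearly independent and have distinct highest $\ell$--weights. This gives the first assertion of (iii).

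For the second, let $\bo=\bo(L)$ and take $X=\prod_{x\in\bx}x$. By Proposition \ref{coords} there is $B\in\M$ such that all composition factors of $B\otimes L$ lie in $\M$. So $\bo=\bo(A)\bo(B)^{-1}$ for some $A\in\M$. The prime factors of $X$, $A$ and $B$ form a family $\mathbf z\supset\bx$ with $\bo\in G(\mathbf z)$. The quotient $G(\mathbf z)/G(\bx)$ is torsion free, which proves (iii). \qed

\section{Exchange relations}\label{exchange}

\subsection{}
The next proposition does not refer to a subcategory. It should be compared with the description of exchange pairs in \cite{S}; here the family is not assumed to be maximal in any category.

\begin{prop}\label{binomial}
Let $\by$ be a family, and let $x,x'\notin\by$ be real primes which commute with $\by$. Suppose that $xx'=P\in\bz[\by]$. Put $M_+=x\hd x'$ and $M_-=x'\hd x$.
\begin{itemize}
\item[(i)] $P=M_++M_-$, and $P$ is irreducible in $\bc[\by]$.
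\item[(ii)] $\de(x,x')=1$ and $\La(x,M_+)-\La(x,M_-)=2$. For $y\in\by$ one has $\La(y,M_+)=\La(y,M_-)$.
\item[(iii)] An element of $\bc[\by]$ which is divisible by $x$ in $\K_\bc$ is divisible by $P$ in $\bc[\by^{\pm1}]$.
\end{itemize}
\end{prop}

\begin{proof}
The composition factors of $x\otimes x'$ are the monomials of $P$. By unique factorization $xx'$ is not a monomial in $\by$, so $d=\de(x,x')\ge1$ and $M_+\ne M_-$. A proper factorization of $P$ would make $x$ a polynomial in $\by$, contrary to Proposition \ref{factor}(iii). So $P$ is irreducible in $\bc[\by]$, and hence in $\bc[\by^{\pm1}]$.

Grade $\bc[\by^{\pm1}]$ by $\deg y=\La(x,y)$. The \emph{width} of a non--zero element is the difference between its largest and smallest degrees. By (R1) and (R3), $M_+$ is the only term of $P$ of largest degree, $M_-$ is the only term of smallest degree, and both have coefficient $1$. The width of $P$ is $2d$.

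\smallskip
\emph{Step 1: a non--zero $E\in\bc[\by]$ divisible by $x$ has width at least $2d$.}
Write $E=xf$ and apply Lemma \ref{lead} with $X=x$. We obtain $L$ occurring in $f$ such that $N=x\hd L$ is a monomial of $E$. The width of $E$ is
$$\lambda^+(E)+\lambda^-(E)=\lambda^+(f)+\lambda^-(f)\ge2\de(x,L).$$
Moreover
$$x\hd(M_+\hd L)=M_+\hd(x\hd L)=M_+N=N\hd(x\hd x')=x\hd(Nx').$$
By (R1), $Nx'=M_+\hd L$. So $d=\de(x,Nx')\le\de(x,L)$ by (R2), as required.

Part (iii) follows. Indeed, subtracting multiples of $P$ to remove terms of top degree reduces any element to a remainder which is zero or has width less than $2d$. If the element is divisible by $x$, then so is the remainder after clearing denominators. The remainder must then be zero.

\smallskip
\emph{Step 2: if $W\ne x$ is a real prime of $\F$ commuting with $x$ and $\by$, then $\La(W,N)$ is the same for all monomials $N$ of $P$.}
Let $P_e$ be the part of $P$ on which $\La(W,-)=e$. By (R5), for large $r$ the product $W^rx'$ is a sum of simple modules commuting with $W$. Let $f_e$ be its part on which $\La(W,-)=e-\La(W,x)$. By (R6), the identity $W^rP=x\cdot W^rx'$ splits into the identities $W^rP_e=xf_e$. Hence $x$ divides every $P_e$. By Step 1 each non--zero $P_e$ contains both $M_+$ and $M_-$, so there is only one.

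\smallskip
\emph{Step 3: $P$ is a binomial and $d=1$.}
Apply Section \ref{proj} to $X=x\prod_{y\in\by}y$. Each $w_j=W_j/X^{r_j}$ is a Laurent monomial in real primes which commute with $x$ and $\by$. Let $c_j$ be the exponent of $x$ in it. For a monomial $N$ of $P$, (R4) and Step 2 give
$$\La(N,V_j)=\La(N,W_j)-\La(N,X^{r_j})=\kappa_j-c_j\deg N,$$
with $\kappa_j$ independent of $N$. Write $N=w^{u(N)}$. By \eqref{ucoord},
$$u(N)-u(M_-)=\tfrac12(\deg N-\deg M_-)\,\gamma,\qquad\text{where }\ \gamma_k=\sum_jc_j\beta_{jk}\in\bz.$$
In particular $u(M_+)-u(M_-)=d\gamma$, so $\gamma$ is non--zero and finitely supported.

Write $\gamma=m\gamma_0$ with $m\ge1$ and $\gamma_0$ primitive, and put $z=w^{\gamma_0}$. Then $P=M_-\,\varphi(z)$, where $\varphi$ is a monic polynomial of degree $dm$ with constant term $1$. Now $z$ is a Laurent monomial in real primes, and $z^{dm}=M_+/M_-$. By unique factorization $z$ is a Laurent monomial in $\by$. Since $P$ is irreducible in $\bc[\by^{\pm1}]$, we must have $dm=1$. This proves (i), and together with Step 2 it proves (ii).
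\end{proof}

\subsection{}
For the rest of this section $\C$ is bounded and saturated, and all its simple objects are real. Every family in $\C$ lies in a maximal one, since families have bounded size.

Let $\bx$ be a maximal family. A simple object of $\C$ which commutes with $\bx$ is a monomial in $\bx$, because its prime factors are real, lie in $\C$ and commute with $\bx$. By (R5), every simple $L\in\C$ therefore lies in $\bz_+[\bx^{\pm1}]$. By (R6), the members of $\bx$ which commute with $L$ need not be inverted. In particular all maximal families have the same size, namely the transcendence degree of $\K_0(\C)$.

Let $x\in\bx$ and $\by=\bx\setminus\{x\}$. A \emph{partner} of $x$ in $\bx$ is a prime of $\C$ which commutes with $\by$ but not with $x$.

\begin{lem}\label{partner}
If $x$ is not central, then it has a partner. For any partner $x'$, the set $\by\cup\{x'\}$ is a maximal family and $xx'\in\bz[\by]$.
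\end{lem}

\begin{proof}
Suppose that $x$ has no partner. Then every simple object of $\C$ commuting with $\by$ is a monomial in $\bx$. Let $L\in\C$ be simple and put $Y=\prod_{y\in\by}y$. By (R5), $Y^rL\in\bz_+[\bx]$ for large $r$.

Let $S$ be a composition factor of $x\otimes L$. The composition factors of $Y^r\otimes S$ are among the monomials of $xY^rL$. So $x$ divides $Y^rS$, and hence $x$ divides $S$. By Proposition \ref{factor}(i), $S=xS'$ with $S'$ simple. Summing over a composition series and cancelling $x$ gives $L=\sum S'$. The series thus has length one, and $x$ is central.

Now let $x'$ be a partner. The family $\by\cup\{x'\}$ has the same size as $\bx$, so it is maximal. Hence $x'\in\bz_+[\by,x^{\pm1}]$ and $x\in\bz_+[\by,x'^{\pm1}]$. It follows that $x'$ has degree one as a rational function of $x$ over $\mathbb Q(\by)$. So
$$x'=Ax+B\qquad\text{or}\qquad x'=Ax^{-1}+B,\qquad A,B\in\bz_+[\by].$$
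In the first case the simple module $x'$ would be a monomial in $\bx$, and would commute with $x$. In the second case $x=A/(x'-B)$. This is a Laurent polynomial in $x'$ only if $B=0$.
\end{proof}

\subsection{Proof of Proposition \ref{seeds}}
For each non--central $x_k\in\bx$ choose a partner $x_k'$. By Lemma \ref{partner} and Proposition \ref{binomial}, $x_kx_k'=M_++M_-$ with coprime monomials $M_\pm$ in the other variables. Define $\tilde B=(b_{ik})$ by $M_+/M_-=\prod_ix_i^{b_{ik}}$. Proposition \ref{binomial}(ii) says that
$$\sum_i\La(x_j,x_i)b_{ik}=2\delta_{jk}.$$
The matrix $\La=(\La(x_j,x_i))$ is skew--symmetric. Hence so is $\tilde B^T\La\tilde B$, which is twice the transpose of the mutable part of $\tilde B$. So $\tilde B$ is the exchange matrix of a quiver $Q$.

Call a seed \emph{adapted} if its cluster is a maximal family and each mutated variable is a partner of the variable it replaces. The initial seed is adapted. Every adapted seed has the properties (i) and (ii), by the preceding subsection and Proposition \ref{binomial}. It remains to show that the mutation $(\bx',\tilde B')$ of an adapted seed $(\bx,\tilde B)$ at $k$ is adapted.

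By Lemma \ref{partner}, $\bx'$ is a maximal family, and $x_k$ is a partner of $x_k'$. Let $j\ne k$ be mutable. Since $x_j$ is not central, it has a partner $z$ in $\bx'$, and $x_jz=P$ is a binomial in $\bx'\setminus\{x_j\}$. Let $P'$ be the exchange binomial at $j$ defined by $\tilde B'$. We must show that $P=P'$.

We work in the localization of $\K_\bc$ at the prime ideal $(x_j)$. There all members of $\bx\cup\bx'$ other than $x_j$ are units, and $\hat y_j\equiv-1\pmod{x_j}$. By \cite[Proposition 3.9]{FZ4},
$$\hat y_j'=\hat y_j(1+\hat y_k^{-1})^{-b_{kj}}\ \text{ if }b_{kj}\ge0,\qquad \hat y_j'=\hat y_j(1+\hat y_k)^{-b_{kj}}\ \text{ if }b_{kj}\le0.$$
Since $b_{jk}=-b_{kj}$, the prime $x_j$ divides $\hat y_k^{-1}$ when $b_{kj}>0$, and divides $\hat y_k$ when $b_{kj}<0$. In all cases $\hat y_j'\equiv-1$, so $x_j$ divides $P'$. By Proposition \ref{binomial}(iii), $P$ divides $P'$ as a Laurent polynomial.

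The $j$-th column of $\tilde B$ is primitive, because its binomial is irreducible. Mutation at $k$ changes the sign of $b_{kj}$ and adds multiples of $b_{kj}$ to the other entries of this column. So the $j$-th column of $\tilde B'$ is primitive, and $P'$ is irreducible. Both $P$ and $P'$ are sums of two coprime monomials, and hence $P=P'$. \qed

\subsection{Proof of Proposition \ref{noK}}
Suppose that $|b_{12}|=m\ge2$ in some seed, where $1$ and $2$ are mutable. Put $\by=\bx\setminus\{x_1,x_2\}$. Then
$$x_1x_1'=A_1+B_1x_2^m,\qquad x_2x_2'=A_2+B_2x_1^m,$$
with monomials $A_i,B_i$ in $\by$. Multiplying gives
\begin{equation}\label{four}
x_1x_2\,x_1'x_2'=A_1A_2+A_2B_1x_2^m+A_1B_2x_1^m+B_1B_2x_1^mx_2^m.
\end{equation}
Laurent expansions of simple objects are positive. So $x_1'\otimes x_2'$ has a composition factor $Z$ such that $x_1x_2Z$ is the sum of $A_1A_2$ and some of the other terms of \eqref{four}. This sum is divisible by $x_1$, so it contains the second term. Similarly it contains the third.

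Suppose that it contains the fourth. Then $Z=x_1'x_2'$, so $x_2'$ is a partner of $x_2$ in $\by\cup\{x_1',x_2\}$. By Lemma \ref{partner}, the composition factor $B_2x_1^m$ of $x_2\otimes x_2'$ is a monomial in $\by\cup\{x_1'\}$, which is false.

Thus $x_1x_2Z$ is the sum of the first three terms. (For $m=2$ this is the element attached to the null root in \cite{SZ}.) It follows that
$$x_1Z=A_1x_2'+A_2B_1x_2^{m-1},\qquad x_2Z=A_2x_1'+A_1B_2x_1^{m-1}.$$
By (R2), $\de(Z,x_1)\le\de(x_1',x_1)+\de(x_2',x_1)=1$. The module $Z$ lies in $\C$, so it is real. By (R5) it commutes with the composition factor $A_2B_1x_2^{m-1}$ of $Z\otimes x_1$. Since $m\ge2$, it commutes with $x_2$. This contradicts the formula for $x_2Z$. \qed

\section{Proof of Theorem \ref{strips}}\label{pfstrips}

\subsection{}
Let $Q_R$ be the quiver on $R$ with arrows $(i,p+2)\to(i,p)$, and $(i,p)\to(j,p+1)$ for $j\sim i$. We use \cite[Main Theorem 3]{KKOP2}, as extended to all positive braids in \cite{KKOP3}. The relevant braid is obtained by reading the nodes of the generators $\bo_{i,q^p}$ in increasing order of $p$. By this result $\F_{\xi,\eta}$ is monoidal, and its Grothendieck ring is a cluster algebra with $n$ frozen variables and mutable quiver $Q_R$, whose cluster monomials are real simple modules.

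The category is visibly bounded and saturated. Its cluster variables are irreducible elements \cite[Theorem 1.3]{GLS}, and hence are primes. The frozen ones are central by (R6), since every simple object is a composition factor of a product of cluster variables.

If $Q_R$ has infinite cluster type, there are infinitely many primes. By Theorem \ref{main} there are then infinitely many imaginary primes. If $Q_R$ has finite type, the Laurent phenomenon and Lemma \ref{exhaust} show that the primes are exactly the cluster variables. The non--frozen ones are indexed by the almost positive roots \cite[Theorem 1.9]{FZ2}. It remains to determine the type of $Q_R$.

\subsection{}
We use the criterion of Barot, Geiss and Zelevinsky \cite{BGZ}. A \emph{companion} of a quiver is a symmetric matrix $(a_{st})$ with $a_{ss}=2$ and $|a_{st}|=|b_{st}|$ for $s\ne t$. Their results are as follows.
\begin{itemize}
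\item A quiver has finite type if and only if all its chordless cycles are oriented and it has a positive definite companion. This companion is integrally congruent to the Cartan matrix of the cluster type.
\item A positive definite companion satisfies $\prod(-a_{st})<0$ along every chordless cycle. If all chordless cycles are oriented, this sign condition determines a companion up to simultaneous sign changes in rows and columns.
\end{itemize}

The matrix of $2\mathsf q$ is a companion of $Q_R$. The triangles of $Q_R$ are the sets $\{(i,p),(j,p+1),(i,p+2)\}$ with $j\sim i$. They are oriented and satisfy the sign condition. So Theorem \ref{strips} follows if there are no other chordless cycles.

Suppose that there is a chordless cycle of length at least four, and let $(i,p)$ be a vertex on it with $p$ maximal. Its two neighbours on the cycle are not adjacent to each other. They must therefore be $(j,p-1)$ and $(k,p-1)$, where $j\ne k$ are adjacent to $i$.

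Follow the cycle from $(j,p-1)$ away from $(i,p)$. The Dynkin diagram is a tree, so before reaching $(k,p-1)$ the cycle uses an edge from some $(j,s')$ to some $(i,s)$. There is no chord at $(i,p)$, so $s\le p-4$ and $s'\le p-3$. Hence $(i,p-4)$ and $(j,p-3)$ lie in $R$. By symmetry so does $(k,p-3)$. The vertices
$$(i,p),\quad(j,p-1),\quad(j,p-3),\quad(i,p-4),\quad(k,p-3),\quad(k,p-1)$$
form a chordless cycle in which $(i,p)$ is a sink. So $Q_R$ has infinite type.

Let $v$ be $1$ at $(i,p)$, $(j,p-1)$ and $(k,p-1)$, let it be $-1$ at the other three vertices of this cycle, and let it vanish elsewhere. Then $\mathsf q(v)=6-4-2=0$, so $\mathsf q$ is not positive definite either. This completes the proof. \qed

\begin{thebibliography}{KKOP3}

\bibitem[ALL]{ALL} X.-J. An, J.-R. Li and Y.-F. Luo, \emph{Monoidal categorification of generalized cluster algebras}, arXiv:2606.16361.

\bibitem[BGZ]{BGZ} M. Barot, C. Geiss and A. Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. \textbf{73} (2006), 545--564.

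\bibitem[BC]{BC} M. Brito and V. Chari, \emph{Tensor products and $q$-characters of HL-modules and monoidal categorifications}, arXiv:1901.07020.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. \textbf{142} (1991), 261--283.

\bibitem[DS]{DS} B. Duan and R. Schiffler, \emph{Real simple modules over simply-laced quantum affine algebras and categorifications of cluster algebras}, arXiv:2305.08715.

\bibitem[FZ2]{FZ2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[FZ4]{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

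\bibitem[FHOO]{FHOO} R. Fujita, D. Hernandez, S.-j. Oh and H. Oya, \emph{Isomorphisms among quantum Grothendieck rings and propagation of positivity}, J. Reine Angew. Math. \textbf{785} (2022), 117--185.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013), 249--274.

\bibitem[H]{H} D. Hernandez, \emph{Simple tensor products}, Invent. Math. \textbf{181} (2010), 649--675.

\bibitem[HL1]{HL1} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem[HL2]{HL2} D. Hernandez and B. Leclerc, \emph{Monoidal categorifications of cluster algebras of type $A$ and $D$}, Springer Proc. Math. Stat. \textbf{40} (2013), 175--193.

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015), 377--396.

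\bibitem[KK]{KK} M. Kashiwara and M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019), 2263--2295.

\bibitem[KKOP1]{KKOP1} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020), 1039--1077.

\bibitem[KKOP2]{KKOP2} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024), 837--924; arXiv:2103.10067.

\bibitem[KKOP3]{KKOP3} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras III}, arXiv:2509.14552.

\bibitem[L]{L} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups \textbf{8} (2003), 95--104.

\bibitem[N]{N} H. Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. \textbf{51} (2011), 71--126.

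\bibitem[Q]{Q} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017), 2337--2442.

\bibitem[S]{S} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem[SZ]{SZ} P. Sherman and A. Zelevinsky, \emph{Positivity and canonical bases in rank $2$ cluster algebras of finite and affine types}, Mosc. Math. J. \textbf{4} (2004), 947--974.

\end{thebibliography}
\end{document}
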